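# On the entanglement of interacting lattice bosons at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sudden death of thermal entanglement, which is known for spin systems, does not occur in the Bose–Hubbard model on $\mathbb Z^d$. Any two sites are entangled, whatever their distance and whatever the temperature, with bounds independent of the volume. As $T\to\infty$, the geometric measure of entanglement of a fixed region containing two neighbouring sites equals $\exp(-(2+o(1))\,T\ln^2T/U)$, where $U$ is the on-site repulsion. The lower bounds rest on large deviation estimates for matrix elements. For the upper bound, each site is replaced by a large number of qubits and the interaction is decomposed over their subsets.

2020 Mathematics Subject Classification: 82B10, 81P42, 82B20.

## 1. Introduction.

Bakshi, Liu, Moitra and Tang [B-L-M-T] discovered that the Gibbs state of a spin system with bounded local interactions is exactly a mixture of product states above a temperature which does not depend on the volume. This is called the sudden death of thermal entanglement (see [P-Z-C], [K] for optimal thresholds and [R-C-T-J] for a fermionic analogue). In spin chains there is also a sudden death in space: at each temperature, sufficiently distant regions are in a separable state [S].

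Tong, Kuwahara and Gong [T-K-G] proved clustering for the Bose–Hubbard model at high temperature, and listed sudden death among the questions remaining for this model. We shall prove that it fails, both in temperature and in space, and we shall find the rate at which the entanglement decays as $T\to\infty$.

Let $\Lambda\subset\mathbb Z^d$ be finite. Each site carries the space $\ell^2(\mathbb N)$, with its annihilation operator $a_x$ and $n_x=a_x^*a_x$. The Hamiltonian is
$$H_\Lambda=H^0-V,\qquad H^0=\sum_{x\in\Lambda}h(n_x),\qquad h(n)=\frac U2n(n-1)-\mu n,\qquad V=J\sum_{x\sim y}a_x^*a_y ,\tag{1.1}$$
the last sum running over ordered pairs of neighbours. Put $\beta=1/T$, $Z_\Lambda={\rm tr}\,e^{-\beta H_\Lambda}$ and $\rho^\Lambda=e^{-\beta H_\Lambda}/Z_\Lambda$. The marginal on $X\subset\Lambda$ is denoted by $\rho^\Lambda_X$, and expectations by $\langle\cdot\rangle$. A trace class operator is *separable* if it lies in the closed convex cone generated by tensor products, over the sites, of positive operators.

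There is one case in which separability holds at every temperature. If $U=0$ and $\mu<-2dJ$, the one-particle Hamiltonian $k$ is positive, and $\rho^\Lambda$ is proportional to
$$\int_{\mathbb C^\Lambda}e^{-\langle z,(e^{\beta k}-1)z\rangle}\,|z\rangle\langle z|\,dz ,$$
where the coherent states $|z\rangle$ are product vectors (see [L-G]). Harmonic lattices also become separable at high temperature [A-W]. Fixing the total number of particles can create entanglement without any interaction [K-K], but no such constraint is imposed here.

The results closest to ours concern spins in strong fields. Fields of order $T\ln T$ can entangle two interacting qubits at any temperature [K-H], while fields smaller than a constant times $T\ln T$ preserve separability at high temperature [B-M-T]. In (1.1) the repulsion produces such fields by itself, through rare fluctuations of the occupation numbers.

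We fix $d\ge1$ and $\mu_0>0$, and assume throughout that

**(H)** $\quad J>0,\qquad U>0,\qquad -\mu_0(1+T)\le\mu\le\mu_0 .$

This covers a fixed chemical potential as well as a fixed fugacity $e^{\beta\mu}\le1$. Constants may always depend on $d,J,U,\mu_0$. A *box* is a product of finite intervals of $\mathbb Z$, and $|x-y|$ is the graph distance. Entanglement will be quantified by the geometric measure ([W-G], [S-K-B]),
$$E(\rho)=1-\sup_{\sigma}\|\rho^{1/2}\sigma^{1/2}\|_1^2 ,\tag{1.2}$$
where $\sigma$ runs over the separable states. It vanishes exactly when $\rho$ is separable.

**Theorem 1.1.** *For every $T>0$ there is a constant $C_T$ with the following property. Let $\Lambda$ be a box and $x,y\in\Lambda$, with $r=|x-y|\ge1$. Then the partial transpose of $\rho^\Lambda_{\{x,y\}}$ is not positive, and*
$$E(\rho^\Lambda_{\{x,y\}})\ge\exp\big(-C_T\,r^{d+2}\ln^2(r+1)\big).\tag{1.3}$$

**Theorem 1.2.** *Let $\varepsilon>0$ and $S=\dfrac{2T\ln^2T}{U}$.*

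*(i) If $T\ge T_0(\varepsilon)$, then for every finite $\Lambda$*
$$E(\rho^\Lambda)\le|\Lambda|\,e^{-(1-\varepsilon)S}.\tag{1.4}$$

*(ii) Let $X$ be a finite set containing two neighbouring sites. If $T\ge T_0(\varepsilon,X)$, then for every box $\Lambda\supset X$*
$$e^{-(1+\varepsilon)S}\le E(\rho^\Lambda_X)\le e^{-(1-\varepsilon)S}.\tag{1.5}$$

The rate $S$ depends neither on the hopping nor on the dimension. We do not claim that (1.3) is optimal in $r$.

*Remark 1.3.* The violation in Theorem 1.1 survives a local projection onto two levels at each site. Every entangled state of two qubits is distillable [H-H-H], so the entanglement between $x$ and $y$ is distillable.

*Remark 1.4.* By Lemma 2.1 below, $\langle n_x\rangle$ is bounded uniformly in $\Lambda$. Hence the marginals have limit points in trace norm as $\Lambda\uparrow\mathbb Z^d$. By (2.2), these limits also satisfy (1.3) and (1.5).

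## 2. Matrix elements and a separable approximation.

We begin with three properties of $E$. It does not increase under partial traces, by monotonicity of the fidelity. Next,
$$E(\rho)=\inf\{\|\rho^{1/2}-A\|_2^2:\ AA^*\text{ separable}\}.\tag{2.1}$$
To see this, write $A=t\sigma^{1/2}W$ in polar form and optimize over $W$ and $t$. Finally, (2.1) and the Powers–Størmer inequality $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le\|\rho-\rho'\|_1$ give
$$\big|E(\rho)^{1/2}-E(\rho')^{1/2}\big|\le\|\rho-\rho'\|_1^{1/2}.\tag{2.2}$$

For a state $\rho$ of two sites, write $\rho(p,q)=\langle p,q|\rho|p,q\rangle$. Let $p\ne p'$ and $q\ne q'$, and suppose that
$$w:=|\langle p,q|\rho|p',q'\rangle|>0,\qquad w\ge2\,\big(\rho(p,q')\rho(p',q)\big)^{1/2}.\tag{2.3}$$
Then the partial transpose has a negative $2\times2$ principal minor. Moreover, if $P$ is the largest of $\rho(p,q)$, $\rho(p',q')$, $\rho(p,q')$, $\rho(p',q)$, then
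$$E(\rho)\ge\frac{w^2}{144P}.\tag{2.4}$$

Indeed, let $AA^*$ be separable and $\delta=\|\rho^{1/2}-A\|_2$. Let $u_i$ and $v_i$ be the images of these four basis vectors, in this order, under $\rho^{1/2}$ and $A^*$. Then $\|u_i\|\le\sqrt P$ and $\|u_i-v_i\|\le\delta$. The partial transpose of $AA^*$ is positive, so $|\langle v_1,v_2\rangle|\le\|v_3\|\,\|v_4\|$. Therefore $w/2\le4\delta\sqrt P+2\delta^2$, which gives (2.4) because $w\le P$.

The two theorems will be deduced from four lemmas, proved in Sections 3 to 6. The first one controls the diagonal elements. We write $\lambda\cdot n=\sum_x\lambda_xn_x$.

**Lemma 2.1.** *Let $L\ge0$, and let $\lambda:\Lambda\to[0,\infty)$ satisfy $|\lambda_x-\lambda_y|\le2L$ for $x\sim y$. Let $Y$ be the set of sites of $\Lambda$ within distance $1$ of the support of $\lambda$, and put $\theta=\lambda+2dJ\beta e^L\,1_Y$. Then*
$$\ln\langle e^{\lambda\cdot n}\rangle\le G(\theta):=\frac{T}{2U}\|\theta\|_2^2+C\,(1+T+T\|\theta\|_\infty)^{1/2}\|\theta\|_1 .\tag{2.5}$$

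The second one bounds off-diagonal elements from below. Its $i$-th particle travels from $x_i$ to $z_i$, stays there, and then goes to $y_i$.

**Lemma 2.2.** *Let $\Lambda$ be a box, $x\ne y$ in $\Lambda$, $R\ge|x-y|$ an integer, and $B=\Lambda\cap(x+[-R,R]^d)$. For $1\le i\le N$, let $x_i,y_i\in\{x,y\}$ and $z_i\in\Lambda$, with $|z_i-x|\le R$. Put*
$$\xi=\sum\delta_{x_i},\qquad\xi'=\sum\delta_{y_i},\qquad\nu=\sum\delta_{z_i},\qquad\ell=\sum\big(|x_i-z_i|+|y_i-z_i|\big).$$
*Then, for $0<\kappa\le1/2$, with $C_1$ depending only on $d$,*
$$-\ln\langle\xi'|\rho^\Lambda_{\{x,y\}}|\xi\rangle\le(1+C_1\kappa)\frac{\beta U}2\|\nu\|_2^2+\ell\ln\frac{2e^dR}{\kappa\beta J}+\beta|\mu|N+C(T+\beta)|B| .\tag{2.6}$$

The third one says that separability is restored if the hopping is switched off just below the occupation number
$$K=\frac{2T\ln T}{U}.$$

**Lemma 2.3.** *Let $0<\varepsilon<1/2$ and $m=\lfloor(1-\varepsilon)K\rfloor$. For $T\ge T_0(\varepsilon)$ there is a function $\chi:\mathbb N\to[0,1]$, equal to $1$ on $[0,(1-\varepsilon)m]$, with the following property. If*
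$$b_x=\chi(n_x)a_x,\qquad V'=J\sum_{x\sim y}b_x^*b_y,\qquad H'=H^0-V',$$
*then $e^{-\beta H'}$ is separable for every finite $\Lambda$.*

The last one is a standard consequence of the cluster expansion (compare [T-K-G]).

**Lemma 2.4.** *Let $X\subset\Lambda$, and let $\Lambda'$ be the set of sites of $\Lambda$ within distance $s$ of $X$. For $T\ge T_0$,*
$$\|\rho_X^\Lambda-\rho_X^{\Lambda'}\|_1\le2e^{5|X|-s/2}.$$

*End of the proof of Theorem 1.1.* Fix $T$, and fix $\kappa$ with $C_1\kappa\le1/4$. Implicit constants may depend on both. For a large integer $M$, put $R=Mr$ and $L=\ln R$, let $B$ be as in Lemma 2.2, and define
$$\lambda_z=2L(R-|z-x|)_+,\qquad\nu_z=\lfloor T\lambda_z/U\rfloor,\qquad N=\sum_z\nu_z,\qquad\Psi=\frac T{2U}\|\lambda\|_2^2 .$$

Since $\Lambda$ is a box, the cube of half-side $R/(2d)$ centred at $x$ contains a fixed proportion of $B$. On this cube $\lambda\ge LR$. Thus $\Psi$ is of exact order $R^2L^2|B|$, and $N=O(RL|B|)$. We write $o(\Psi)$ for a term whose ratio to $\Psi$ tends to $0$ as $M\to\infty$, uniformly in $\Lambda,x,y$. The quantities $NR$, $NLr$ and $R^2L|B|$ are of this kind.

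In Lemma 2.1 we have $Y\subset B$ and $\theta-\lambda=O(R)$, so that $G(\theta)=\Psi+o(\Psi)$. Since $\lambda_x+\lambda_y=4LR-2Lr$, Markov's inequality gives, for $\rho=\rho^\Lambda_{\{x,y\}}$,
$$\rho(N,N)\le\exp\big(-4NLR+\Psi+o(\Psi)\big).\tag{2.7}$$

Now apply Lemma 2.2 with $x_i=x$ and $y_i=y$ for all $i$, each site $z$ occurring $\nu_z$ times among the $z_i$. We have $\frac{\beta U}2\|\nu\|_2^2\le\Psi$ and $\lambda\cdot\nu=2\Psi+o(\Psi)$. On the support of $\nu$, $2L|z-x|=2LR-\lambda_z$. Hence
$$L\ell\le L\sum_z\nu_z(2|z-x|+r)=2NLR-2\Psi+o(\Psi).$$
The logarithm in (2.6) is $L+O(1)$, and $\ell=O(NR)=o(\Psi)$. Therefore
$$w=\langle0,N|\rho|N,0\rangle\ge\exp\big(-2NLR+\tfrac34\Psi-o(\Psi)\big).\tag{2.8}$$

As $\rho(0,0)\le1$, (2.7) and (2.8) imply (2.3) once $M$ is large enough, independently of $\Lambda,x,y$. Fix such an $M$, for which also $w\ge e^{-2NLR}$. Since $P\le1$ and $NLR=O(R^{d+2}L^2)$, (2.4) yields (1.3). $\square$

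*End of the proof of Theorem 1.2.* We now take $L=\ln T$, so that $S=KL=\frac{\beta U}2K^2$. Suppose that $\lambda$ satisfies the hypothesis of Lemma 2.1, is bounded by $4L$, and is supported on at most $2d+1$ sites. Then (2.5) becomes
$$\ln\langle e^{\lambda\cdot n}\rangle\le\frac T{2U}\|\lambda\|_2^2+O(TL),\tag{2.9}$$
and the remainder is $o(S)$.

*Lower bound.* Let $x\sim y$ belong to $X$, and let $\rho=\rho^\Lambda_{\{x,y\}}$. Let $D$ be the number of neighbours of $x$ in $\Lambda$, and put $\Phi(t)=(1+t)^2+Dt^2$. For $0\le t\le1$, use (2.9) with $\lambda=2L(1+t)$ at $x$, $\lambda=2Lt$ at its neighbours, and $\lambda=0$ elsewhere. If $pK$ and $qK$ are integers, this gives
$$-S^{-1}\ln\rho(pK,qK)\ge2p(1+t)+2qt-\Phi(t)-o(1).$$
For $1\le p+q\le D+2$, the choice $t=(p+q-1)/(D+1)$ leads to
$$-S^{-1}\ln\rho(pK,qK)\ge2p-1+\frac{(p+q-1)^2}{D+1}-o(1).\tag{2.10}$$

Fix $0<\delta<1/2$, and put $k=\lfloor\delta K\rfloor$ and $N=\lceil K\rceil+(D+1)k$. Applying (2.10) twice, we obtain
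$$-\frac1{2S}\ln\big(\rho(N,k)\,\rho(N-k,0)\big)\ge I+\frac{\delta^2}{D+1}-o(1),\qquad I=1+(2D+1)\delta+(D+1)\delta^2 .$$

In Lemma 2.2, take $R=1$ and let all the particles start at $x$. Keep $\lceil K\rceil+k$ of them at $x$, and send $k$ of them to each neighbour of $x$. Those sent to $y$ stay there, and the others return to $x$. Then $\ell=(2D-1)k$, and $w=\langle N-k,k|\rho|N,0\rangle$ satisfies
$$-S^{-1}\ln w\le(1+C_1\kappa)\Phi(\delta)+(2D-1)\delta+o(1)=I+C_1\kappa\,\Phi(\delta)+o(1).$$

Choose $\kappa$ so that $C_1\kappa\,\Phi(\delta)\le\delta^2/(2D+2)$. Then (2.3) holds for large $T$. The four configurations involved all have $n_x\ge K$, so (2.10) gives $P\le e^{-(1-o(1))S}$. By (2.4),
$$E(\rho^\Lambda_X)\ge E(\rho)\ge e^{-(1+C\delta+o(1))S}.$$
As $\delta$ is arbitrary, the lower bound in (1.5) follows.

*Upper bound.* Take $H'$ from Lemma 2.3, and put $A=e^{-\beta H_\Lambda/2}$ and $A'=e^{-\beta H'/2}$. In the occupation basis, $H^0$ is diagonal and $0\le V'\le V$ entry by entry. By the Dyson series, $0\le e^{-tH'}\le e^{-tH_\Lambda}$ entry by entry. Using (2.1) and Duhamel's formula, we get
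$$Z_\Lambda E(\rho^\Lambda)\le\|A-A'\|_2^2\le{\rm tr}\,A(A-A')\le\frac\beta2Z_\Lambda\langle V-V'\rangle .\tag{2.11}$$

Let $m'=(1-\varepsilon)m$, let $P_x$ be the projection onto $\{n_x\ge m'\}$, and put $c_x=a_x-b_x$. Then $c_x=P_xc_xP_x$ and $c_x^*c_x\le n_xP_x$. Since $a_x^*a_y-b_x^*b_y=c_x^*a_y+b_x^*c_y$, the Cauchy–Schwarz inequality gives
$$\langle V-V'\rangle\le J\sum_{x\sim y}\langle(n_x+n_y)P_x\rangle .$$

Put $\lambda_0=\beta Um'$, which is at most $2L-1$ for large $T$. We have $(n_x+n_y)P_x\le\exp(\lambda_0(n_x-m')+n_x+n_y)$. By (2.9), each term of the last sum is at most
$$\exp\Big(-\frac{\beta U}2m'^2+O(TL)\Big)=\exp\big(-(1-\varepsilon)^4S+o(S)\big).$$
After renaming $\varepsilon$, this proves (1.4).

Finally, use Lemma 2.4 with $s=T^2$, so that $|\Lambda'|\le|X|(2T^2+1)^d$. By (2.2),
$$E(\rho_X^\Lambda)^{1/2}\le E(\rho^{\Lambda'})^{1/2}+\big(2e^{5|X|-T^2/2}\big)^{1/2}.$$
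The upper bound in (1.5) now follows from (1.4), applied to $\Lambda'$ with $\varepsilon/2$. $\square$

## 3. Proof of Lemma 2.1.

The operators below preserve the total number of particles, and each sector has finite dimension. The sums over sectors converge, because $H_\Lambda$ is bounded below by a quadratic function of that number with positive leading coefficient. We shall often use $\pm(a_x^*a_y+a_y^*a_x)\le n_x+n_y$. We also need the matrix inequality ([B], Theorem IX.3.1)
$$\|e^{A}\|_p\le\|e^{{\rm Re}A}\|_p,\qquad 1\le p\le\infty,\qquad{\rm Re}A=(A+A^*)/2 .\tag{3.1}$$

**Proposition 3.1.** *For every finite $\Lambda$ and every $\theta:\Lambda\to[0,\infty)$,*
$${\rm tr}\,e^{-\beta H_\Lambda+\theta\cdot n}\le e^{G(\theta)}Z_\Lambda .$$

*Proof.* For $0\le t\le1$, let $\langle\cdot\rangle_t$ be the Gibbs state of $H_t=H_\Lambda-tT\,\theta\cdot n$. We use the classical energy–entropy inequality in its simplest form. Expanding in an eigenbasis of $H_t$ and using $e^{-u}\ge1-u$, one finds
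$$\langle a_xa_x^*\rangle_t\ge\langle a_x^*a_x\rangle_t-\beta\langle a_x^*[H_t,a_x]\rangle_t .$$
Computing the commutator, this reads
$$U\langle n_x^2\rangle_t\le(U+\mu+tT\theta_x)\langle n_x\rangle_t+J\sum_{y:\,y\sim x}\langle a_x^*a_y\rangle_t+T .$$
With $\bar n_x=\langle n_x\rangle_t$ and $\bar n=\max_x\bar n_x$, it follows that
$$U\bar n_x^2\le(U+\mu_0+tT\theta_x)\bar n_x+2dJ\bar n+T .$$
At a site where the maximum is attained, this gives $\bar n\le C(1+T+T\|\theta\|_\infty)$. At an arbitrary site it then gives
$$\bar n_x\le tT\theta_x/U+C(1+T+T\|\theta\|_\infty)^{1/2}.$$
The derivative of $\ln{\rm tr}\,e^{-\beta H_t}$ is $\sum_x\theta_x\bar n_x$, and it remains to integrate over $[0,1]$. $\square$

*End of the proof of Lemma 2.1.* We conjugate in the manner of Combes and Thomas. Work in one sector, and put $\Theta=\lambda\cdot n$ and
$$\mathcal U(t)=e^{t\Theta}e^{-(t+1/2)\beta H_\Lambda}e^{\Theta/2},\qquad|t|\le1/2 .$$
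Then $\mathcal U(-1/2)=I$ and $\mathcal U'=A(t)\,\mathcal U$, where $A(t)=\Theta-\beta e^{t\Theta}H_\Lambda e^{-t\Theta}$. Since $|t(\lambda_x-\lambda_y)|\le L$,
$${\rm Re}A(t)=\Theta-\beta H_\Lambda+\beta J\sum_{x\sim y}\big(\cosh(t(\lambda_x-\lambda_y))-1\big)a_x^*a_y\le-\beta H_\Lambda+\theta\cdot n .$$

The matrix $\mathcal U(1/2)$ is the limit of products of $p$ factors $e^{A(t_j)/p}$. Hölder's inequality for Schatten norms and (3.1) give
$${\rm tr}\,(e^\Theta e^{-\beta H_\Lambda})={\rm tr}\,\mathcal U(1/2)\le\sup_t{\rm tr}\,e^{{\rm Re}A(t)}\le{\rm tr}\,e^{-\beta H_\Lambda+\theta\cdot n}.$$
Sum over the sectors and apply Proposition 3.1. $\square$

## 4. Proof of Lemma 2.2.

We first isolate the box $B$. Removing the edges between $B$ and $\Lambda\setminus B$ decreases every entry of $e^{-\beta H_\Lambda}$. In the partial trace, keep only the configurations which vanish on $B\setminus\{x,y\}$. This gives
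$$\langle\xi'|\rho^\Lambda_{\{x,y\}}|\xi\rangle\ge\frac{Z_{\Lambda\setminus B}}{Z_\Lambda}\,\langle\xi'|e^{-\beta H_B}|\xi\rangle .\tag{4.1}$$

Let $\partial B$ be the set of sites of $\Lambda\setminus B$ adjacent to $B$, so that $|\partial B|\le2d|B|$. Then
$$H_\Lambda\ge H_{\Lambda\setminus B}-2dJ\sum_{z\in\partial B}n_z+\sum_{z\in B}\big(h(n_z)-2dJn_z\big).$$
We have $h(n)-2dJn\ge n-C$. Applying Proposition 3.1 in $\Lambda\setminus B$ with $\theta=2dJ\beta\,1_{\partial B}$, we obtain
$$\ln(Z_\Lambda/Z_{\Lambda\setminus B})\le C(T+\beta)|B| .\tag{4.2}$$

It remains to estimate the last factor of (4.1). On the sector with $N$ particles, $H_B$ is the restriction to symmetric functions of an operator on $\ell^2(B^N)$. The heat kernel of this operator at time $\beta$ is
$$\mathcal K(\mathbf y,\mathbf x)=\int\exp\Big(-\int_0^\beta\sum_{v\in B}h(n_v(\tau))\,d\tau\Big)\prod_{i=1}^ND\omega_i .\tag{4.3}$$
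Here $\omega_i$ is a nearest-neighbour path in $B$ from $x_i$ to $y_i$, and $n_v(\tau)$ counts the paths located at $v$ at time $\tau$. The measure $D\omega$ gives the weight $J^jd\tau_1\cdots d\tau_j$ to a path with jump times $\tau_1<\dots<\tau_j$.

The vectors $|\xi\rangle$ and $|\xi'\rangle$ are the normalized indicator functions of the orbits of $\mathbf x$ and $\mathbf y$ under permutations. The orbit of the pair $(\mathbf y,\mathbf x)$ is at least as large as each of these, and $\mathcal K$ is nonnegative and invariant. Hence $\langle\xi'|e^{-\beta H_B}|\xi\rangle\ge\mathcal K(\mathbf y,\mathbf x)$.

We now restrict the integral (4.3). For $p,z\in B$ with $l=|z-p|\ge1$, round each coordinate of $\sigma(z-p)$ towards zero, let $\sigma$ increase from $0$ to $1$, and order simultaneous steps arbitrarily. This defines a lattice path of length $l$ from $p$ to $z$ in $B$. Its $j$-th point is within sup-distance $d+1$ of $p+\frac jl(z-p)$.

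During $[0,\kappa\beta]$, particle $i$ is required to follow this path from $x_i$ to $z_i$, its $j$-th jump taking place in the interval
$$\big(\kappa\beta((j-1)/l)^{d+1},\ \kappa\beta(j/l)^{d+1}\big).$$
It then stays at $z_i$. During $[\beta-\kappa\beta,\beta]$ it goes to $y_i$, following the time reversal of the same rule for $(y_i,z_i)$.

The $j$-th interval has length at least $\kappa\beta j^d/l^{d+1}$. Since $l!\ge(l/e)^l$ and $l\le2R$, the selected paths have total measure at least
$$\Big(\frac{\kappa\beta J}{2e^dR}\Big)^{\ell}.\tag{4.4}$$

At time $\tau=\kappa\beta\sigma^{d+1}$, with $0<\sigma\le1$, particle $i$ is within sup-distance $d+2$ of $x_i+\sigma(z_i-x_i)$, and $x_i$ takes at most two values. Thus each position $v$ is compatible with at most $C\sigma^{-d}$ targets $z$, and each target with at most $C$ positions. By the Cauchy–Schwarz inequality,
$$\sum_vn_v(\tau)^2\le C\sigma^{-d}\|\nu\|_2^2 ,$$
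where $C$ depends only on $d$. Since $\int_0^{\kappa\beta}\sigma^{-d}d\tau=(d+1)\kappa\beta$, and the final interval is treated in the same way,
$$\int_0^\beta\sum_vh(n_v(\tau))\,d\tau\le(1+C_1\kappa)\frac{\beta U}2\|\nu\|_2^2+\beta|\mu|N .$$
Together with (4.1)–(4.4), this proves (2.6). $\square$

## 5. Proof of Lemma 2.3.

Near the occupation number $K$, the hopping between two sites is not small. It becomes small when it is shared among $m$ qubits at each site. We first need a separability criterion which measures the interaction per qubit.

Let $Q$ be a finite set of qubits, partitioned into blocks $Q_x$. In this section, separability refers to the blocks. Consider finitely many continuous operator functions $V_\alpha(\tau)$, $|\tau|\le\beta/2$, with the following properties.

- Each $V_\alpha(\tau)$ acts on a fixed nonempty set $X_\alpha\subset Q$ which meets at most two blocks, and is a tensor product over these blocks.
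- There is an involution $\alpha\mapsto\alpha^*$ such that $X_{\alpha^*}=X_\alpha$ and $V_{\alpha^*}(\tau)=V_\alpha(-\tau)^*$.

Put $w_\alpha=\int\|V_\alpha(\tau)\|\,d\tau$. Let $\Omega$ be the time-ordered exponential of $\sum_\alpha V_\alpha(\tau)$ over $[-\beta/2,\beta/2]$.

**Lemma 5.1.** *If, for some $\eta>0$ and every $q\in Q$,*
$$\sum_{\alpha:\,q\in X_\alpha}4w_\alpha\,e^{2\eta|X_\alpha|}\le\eta ,\tag{5.1}$$
*then $\Omega$ is separable.*

The passage from a polymer expansion to (5.4) below is due to Kiani [K], who treats Pauli Hamiltonians. The positivity argument is classical (see [S-S]).

*Proof.* Call a sequence $(\alpha_1,\dots,\alpha_k)$ connected if the intersection graph of the sets $X_{\alpha_i}$ is connected. For $Y\subset Q$, let $\Omega_Y$ be the part of the Dyson series coming from connected sequences with $\bigcup X_{\alpha_i}=Y$. Operators with disjoint supports commute, so
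$$\Omega=\sum_\Gamma\prod_{Y\in\Gamma}\Omega_Y ,\tag{5.2}$$
where $\Gamma$ runs over the families of disjoint nonempty subsets of $Q$. The involution shows that $\Omega_Y$ is self-adjoint. Summing over the same sequences, define
$$p_Y=\sum_{k\ge1}\frac1{k!}\sum_{(\alpha_1,\dots,\alpha_k)}\ \prod_{i=1}^k4w_{\alpha_i}.$$

Let $O=\bigotimes O_x$ be a product of contractions over $j$ blocks. Averaging over phases subject to $\sum\varphi_x=0$ modulo $2\pi$, we find
$$\mathbb E\bigotimes_x\big(I+{\rm Re}(e^{i\varphi_x}O_x)\big)=I+2^{1-j}\,{\rm Re}\,O .$$
Thus $2^j\|O\|I+{\rm Re}\,O$ is separable for every product operator $O$ on $j$ blocks. A term of order $k$ in $\Omega_Y$ is such a product, with $j\le2k$. After summation and integration, $p_YI+\Omega_Y$ is separable.

We claim that
$$\sum_{Y\ni q}p_Ye^{\eta|Y|}\le\eta .\tag{5.3}$$
Put $\omega_\alpha=4w_\alpha e^{\eta|X_\alpha|}$. Each connected sequence covering $q$ has a spanning tree rooted at an index whose support contains $q$. Let $t_j(\alpha)$ be the exponential generating sum of labelled rooted trees of height at most $j$ and root type $\alpha$, with vertex weights $\omega$, in which adjacent vertices have intersecting supports. Then
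$$t_0(\alpha)=\omega_\alpha,\qquad t_{j+1}(\alpha)=\omega_\alpha\exp\sum_{\alpha':\,X_{\alpha'}\cap X_\alpha\ne\emptyset}t_j(\alpha').$$
By (5.1) and induction, $t_j(\alpha)\le\omega_\alpha e^{\eta|X_\alpha|}$. Summing over the $\alpha$ with $q\in X_\alpha$ proves (5.3).

Substitute $\Omega_Y=(p_YI+\Omega_Y)-p_YI$ in (5.2). This gives
$$\Omega=\sum_\Gamma\Xi\Big(Q\setminus\bigcup\Gamma\Big)\prod_{Y\in\Gamma}(p_YI+\Omega_Y),\qquad\Xi(W)=\sum_{\Gamma\text{ in }W}\ \prod_{Y\in\Gamma}(-p_Y).\tag{5.4}$$
The operator products are separable, since their factors act on disjoint qubits. It is therefore enough to prove that $\Xi(W)\ge e^{-\eta}\,\Xi(W\setminus\{q\})>0$ for $q\in W$. By induction on $|W|$ and (5.3),
$$\Xi(W)=\Xi(W\setminus\{q\})-\sum_{q\in Y\subset W}p_Y\,\Xi(W\setminus Y)\ge(1-\eta e^{-\eta})\,\Xi(W\setminus\{q\}),$$
and $1-\eta e^{-\eta}\ge e^{-\eta}$. $\square$

From now on $m=\lfloor(1-\varepsilon)K\rfloor$ and $\eta=T^{-\varepsilon/3}$. On $(\mathbb C^2)^{\otimes m}$, let $\pi_j$ and $\sigma_j^-$ be the occupation projection and the lowering operator of the $j$-th qubit. Put $\hat n_X=\sum_{j\in X}\pi_j$ and $\hat n=\sum_{j}\pi_j$.

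A *decomposition* of an operator is an expression $O=\sum_XO_X$, where $O_X$ acts on the qubits of $X$. Its *weight* is $\sum_Xe^{3\eta|X|}\|O_X\|$. It is *symmetric* if every permutation $g$ of the qubits transforms $O_X$ into $O_{gX}$. Two decompositions are multiplied by grouping the terms according to the union of their supports. This preserves symmetry, and the weights are submultiplicative.

Writing a boson in terms of qubits introduces the Holstein–Primakoff factor $(1-\hat n/m)^{-1/2}$. We must remove its singularity without changing it at low occupation. The nested averaging used below is in the spirit of Nacu and Peres [N-P].

**Lemma 5.2.** *For large $T$ there is a function $f\ge0$ on $\{0,\dots,m\}$ such that*
$$f(j)\le(1-j/m)^{-1/2}\quad\text{for }j<m,$$
*with equality for $j\le(1-\varepsilon)m$, and such that $f(\hat n)$ has a symmetric decomposition of weight at most $C_\varepsilon$.*

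*Proof.* For $k<m$ define
$$c_k=\sqrt m\int_0^\infty\binom mk(1-e^{-t})^ke^{-t(m-k)}\frac{dt}{\sqrt{\pi t}},$$
and put $c_m=0$. By the binomial formula,
$$(1-j/m)^{-1/2}=\sum_{k\le j}c_k\binom jk\Big/\binom mk\qquad(j<m).$$
The binomial probability in the integrand lies in $[0,1]$ and has integral $1/(m-k)$. As $t^{-1/2}$ is decreasing, $c_k\le2(1-k/m)^{-1/2}$. In particular, $c_k\le3$ for $k\le m/2$, and $\sum c_k\le4m$.

Fix an integer $p>3/\varepsilon$, so that $\eta\,m^{1/p}\to0$. For $1\le i\le p$ put
$$m_i=\lfloor m^{i/p}\rfloor,\qquad t_i=1-\frac{i\varepsilon}p,\qquad G_i(j)=\sum_{k\le j}c_k\binom jk\Big/\binom{m_i}k\quad(0\le j\le m_i).$$
Then $0\le G_i\le4m$.

For a function $g$ on $\{0,\dots,m_{i-1}\}$, let $A_ig(j)$ be the mean of $g$ at the number of marked points in a uniform sample of $m_{i-1}$ points, drawn without replacement from $m_i$ points of which $j$ are marked. For $k\le m_{i-1}$, the operator $A_i$ maps $\binom\cdot k/\binom{m_{i-1}}k$ to $\binom\cdot k/\binom{m_i}k$. Since $\binom jk/\binom{m_i}k\le(j/m_i)^k$,
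$$0\le G_i(j)-A_iG_{i-1}(j)\le4m\,(j/m_i)^{m_{i-1}}.\tag{5.5}$$

Define $f_1=g_1=G_1\,1_{\{j\le t_1m_1\}}$ and, for $i\ge2$,
$$g_i=(G_i-A_if_{i-1})\,1_{\{j\le t_im_i\}},\qquad f_i=A_if_{i-1}+g_i .$$
By induction, $0\le f_i\le G_i$, with $f_i=G_i$ for $j\le t_im_i$. Hence $f=f_p$ has the required values.

Summing a geometric series gives $g_1\le3p/\varepsilon$. For $i\ge2$ we use Hoeffding's inequality for sampling without replacement ([H], Theorems 1 and 4). It states that the marked proportion in a sample of size $s$ exceeds its mean by $u$ with probability at most $e^{-2su^2}$. The function $G_{i-1}-f_{i-1}$ is bounded by $4m$ and vanishes up to the proportion $t_{i-1}=t_i+\varepsilon/p$. With (5.5), this yields
$$0\le g_i\le4m\,t_i^{m_{i-1}}+4m\,e^{-2(\varepsilon/p)^2m_{i-1}}\le8m\,e^{-c_\varepsilon m_{i-1}},\qquad c_\varepsilon>0 .$$

Unfolding the recursion gives the symmetric decomposition
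$$f(\hat n)=\sum_{i=1}^p\binom m{m_i}^{-1}\sum_{|X|=m_i}g_i(\hat n_X),$$
whose weight is at most $\sum_i\|g_i\|_\infty e^{3\eta m_i}$. This is bounded, because $\eta m_1\to0$, $\eta m_i=o(m_{i-1})$ for $i\ge2$, and $\ln m=o(m_1)$. $\square$

*End of the proof of Lemma 2.3.* Put $\chi(j)=f(j)(1-j/m)^{1/2}$ for $j<m$, and $\chi(j)=0$ for $j\ge m$. Then $b$ and $b^*$ preserve the span of $|0\rangle,\dots,|m\rangle$ and annihilate every $|j\rangle$ with $j>m$. So $e^{-\beta H'}$ is a direct sum, in each term of which some sites are frozen in such states $|j\rangle$ and the others have occupation at most $m$. Since $\Lambda$ is an arbitrary finite set, it suffices to treat the term without frozen sites.

Identify the span of $|0\rangle,\dots,|m\rangle$ with the symmetric subspace of $(\mathbb C^2)^{\otimes m}$. There $\sum_j\sigma_j^-$ maps $|k+1\rangle$ to $\sqrt{(k+1)(m-k)}\,|k\rangle$. Consequently $e^{sn}b$ is the restriction of
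$$F(s)=e^{s\hat n}f(\hat n)\,m^{-1/2}\sum_j\sigma_j^- ,$$
and the symmetric subspace is invariant under $F(s)$ and $F(s)^*$. Since $h(j+1)-h(j)=Uj-\mu$, the operator $e^{\tau H^0}V'e^{-\tau H^0}$ is the restriction of
$$J\sum_{x\sim y}F_x(U\tau)^*F_y(-U\tau).\tag{5.6}$$

Let $\Omega$ be the time-ordered exponential of (5.6) over $[-\beta/2,\beta/2]$, and let $\iota$ be the tensor product of the embeddings at all sites. Then
$$e^{-\beta H'}=e^{-\beta H^0/2}\,\iota^*\,\Omega\,\iota\,e^{-\beta H^0/2}.$$
Conjugation by a product operator preserves separability, so we only have to prove that $\Omega$ is separable.

For $0\le s\le\beta U/2$, expand over subsets the two products
$$e^{s\hat n}=\prod_j\big(I+(e^s-1)\pi_j\big),\qquad e^{-s\hat n}=e^{-sm}\prod_j\big(I+(e^s-1)(I-\pi_j)\big).$$
As in the dimension-free estimates of [A-J-N], the sum of the bounds over all subsets is again a product. For $e^{s\hat n}$ the weight is
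$$\big(1+e^{3\eta}(e^s-1)\big)^m\le\exp(e^{3\eta}sm),$$
and for $e^{-s\hat n}$ it is $e^{-sm}$ times this quantity. Now $sm\le(1-\varepsilon)\ln T$ and $\eta\ln T\to0$. The product of these two weights is therefore at most $2T^{1-\varepsilon}$ for large $T$.

The factor $m^{-1/2}\sum\sigma_j^-$ has weight $e^{3\eta}\sqrt m$. By Lemma 5.2, we obtain symmetric decompositions $F(s)=\sum_{X\ne\emptyset}F_X(s)$, continuous in $s$, whose weights $W(s)$ satisfy
$$W(s)W(-s)\le C_\varepsilon\,m\,T^{1-\varepsilon},\qquad|s|\le\beta U/2 .$$
By symmetry, for each qubit $q$,
$$\sum_{X\ni q}e^{2\eta|X|}\|F_X(s)\|=\sum_X\frac{|X|}m\,e^{2\eta|X|}\|F_X(s)\|\le\frac{W(s)}{\eta m}.$$

Insert these decompositions in (5.6), and index the terms by $\alpha=(x,y,X,X')$. The involution $\alpha^*=(y,x,X',X)$ has the required property. Each site belongs to at most $4d$ ordered pairs, so the left side of (5.1) is at most
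$$C_\varepsilon\,\beta\,T^{1-\varepsilon}/\eta=C_\varepsilon T^{-2\varepsilon/3}.$$
For large $T$ this is smaller than $\eta$, and Lemma 5.1 applies. $\square$

## 6. Proof of Lemma 2.4.

A polymer is here a finite nonempty connected set $\gamma$ of edges of $\mathbb Z^d$. Its vertex set is denoted by $\bar\gamma$, and two polymers are compatible if their vertex sets are disjoint. For $\zeta\in\mathbb C^\gamma$, let $H_\gamma(\zeta)$ be the Hamiltonian on $\bar\gamma$ with hopping $J\zeta_e$, in both directions, on each edge $e\in\gamma$. Put $z_0=\sum_ne^{-\beta h(n)}$ and
$$K_\gamma=z_0^{-|\bar\gamma|}\sum_{F\subset\gamma}(-1)^{|\gamma\setminus F|}e^{-\beta H_\gamma(1_F)}.$$
By inclusion–exclusion, $z_0^{-|\Lambda|}e^{-\beta H_\Lambda}$ is the sum, over compatible families $\Gamma$ in $\Lambda$, of the tensor products of the $K_\gamma$ $(\gamma\in\Gamma)$ with the states $e^{-\beta h(n_x)}/z_0$ at the remaining sites.

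If $|\zeta_e|\le\sqrt T$ for all $e$, then (3.1) gives
$$z_0^{-|\bar\gamma|}\|e^{-\beta H_\gamma(\zeta)}\|_1\le\Big(z_0^{-1}\sum_ne^{-\beta h(n)+2dJ\sqrt\beta\,n}\Big)^{|\bar\gamma|}\le C^{|\bar\gamma|}\qquad(T\ge1).$$
Indeed, the quantity in parentheses increases with $\mu$. For $\mu=\mu_0$ it is a ratio of Riemann sums in the variable $\sqrt\beta\,n$, which converges as $T\to\infty$. Cauchy's formula on the circles $|\zeta_e|=\sqrt T$, applied in each sector, now gives $\|K_\gamma\|_1\le(C/\sqrt T)^{|\gamma|}$ for $T\ge4$. The number of polymers of given size through a site grows at most exponentially. Hence, for $T\ge T_0$ and every $x$,
$$\sum_{\gamma:\,x\in\bar\gamma}e^{9|\gamma|}\|K_\gamma\|_1\le1 .\tag{6.1}$$

Let $\mathcal Z(W)$ be the partition function of compatible families in $W$, with activities ${\rm tr}K_\gamma$. By (6.1), for every $\gamma$,
$$\sum_{\gamma'\text{ incompatible with }\gamma}|{\rm tr}K_{\gamma'}|\,e^{|\bar\gamma'|+|\gamma'|}\le|\bar\gamma| .$$
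Under this condition, the theorem of Kotecký and Preiss [K-P] gives $\ln\mathcal Z(W)=\sum_{\mathcal C\text{ in }W}\phi(\mathcal C)$. The sum runs over clusters, that is, sets of polymers connected through incompatibility. The coefficients do not depend on $W$, and for every $x$ they satisfy
$$\sum_{\mathcal C\text{ containing }x}|\phi(\mathcal C)|\,e^{\|\mathcal C\|}\le2,\qquad\|\mathcal C\|=\sum_{\gamma\in\mathcal C}|\gamma| .\tag{6.2}$$

Taking the partial trace, we obtain
$$\rho^\Lambda_X=\sum_\Gamma q_\Lambda(W_\Gamma)\,M_\Gamma,\qquad q_\Lambda(W)=\frac{\mathcal Z(\Lambda\setminus W)}{\mathcal Z(\Lambda)},\qquad W_\Gamma=X\cup\bigcup_{\gamma\in\Gamma}\bar\gamma .$$
Here $\Gamma$ runs over the compatible families in $\Lambda$ all of whose polymers meet $X$. The operator $M_\Gamma$ does not depend on $\Lambda$, and $\|M_\Gamma\|_1\le\prod\|K_\gamma\|_1$. By (6.2), $|q_\Lambda(W)|\le e^{2|W|}$.

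If $\|\Gamma\|\le s/2$, then $\Gamma$ lies in $\Lambda'$. A cluster in $\Lambda$ which meets $W_\Gamma$ and leaves $\Lambda'$ then has $\|\mathcal C\|>s/2$. By (6.2),
$$|q_\Lambda(W_\Gamma)-q_{\Lambda'}(W_\Gamma)|\le e^{4|W_\Gamma|-s/2}.$$
If $\|\Gamma\|>s/2$, the coefficient of $M_\Gamma$ in either expansion is at most $e^{2|W_\Gamma|+\|\Gamma\|-s/2}$. Since $|W_\Gamma|\le|X|+2\|\Gamma\|$, (6.1) gives
$$\|\rho_X^\Lambda-\rho_X^{\Lambda'}\|_1\le2e^{4|X|-s/2}\sum_\Gamma\prod_{\gamma\in\Gamma}e^{9|\gamma|}\|K_\gamma\|_1\le2e^{5|X|-s/2}.\qquad\square$$
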